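\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Thu}{\mu_{\mathrm{Thu}}}
\newcommand{\WP}{\mu_{\mathrm{wp}}}
\newcommand{\hWP}{\widehat{\mu}_{\mathrm{wp}}}
\newcommand{\Mir}{\nu_{\mathrm{Mir}}}
\newcommand{\hMir}{\widehat{\nu}_{\mathrm{Mir}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\vl}{\vec{\ell}}
\newcommand{\head}[1]{\medskip\textit{#1}}

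\begin{document}

\title[Horospheres without the earthquake flow]{Equidistribution of horospheres on moduli spaces without the earthquake flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Generalizing a theorem of Mirzakhani, Arana-Herrera showed that the horoballs and horospheres attached to a simple closed multi-curve equidistribute in the bundle of unit length measured laminations over moduli space. We give a short proof of both results. The integral of a test function over a horosphere is the sum of one continuous function over a rescaled mapping class group orbit of tuples of laminations, and we compute the limit of such sums directly. The only dynamical inputs are two classical theorems of Masur on the Thurston measure.
\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Long closed horocycles on a cusped, finite area hyperbolic surface equidistribute in its unit tangent bundle, by a theorem of Sarnak \cite{Sar81}. On the modular surface this can be seen in a dual picture. Horocycles of the hyperbolic plane correspond to non-zero vectors of $\R^2$ up to sign. The lifts of a closed horocycle correspond to a rescaled copy of the primitive integer vectors, and these equidistribute in $\R^2$.

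Mirzakhani \cite{Mir07b} found an analogue of Sarnak's theorem on moduli space, where horospheres are level sets of the length of a simple closed curve. Arana-Herrera \cite{AH19} extended it to multi-curves, allowing measurable constraints on the lengths of the components, and Liu \cite{Liu22} independently obtained closely related results. These proofs share one plan. Limit points are shown to be invariant under the earthquake flow, absolutely continuous by estimates on small balls, and of full mass by the non-divergence theorem of Minsky and Weiss \cite{MW02}. The ergodicity of the earthquake flow \cite{Mir08a} then identifies them. For closed surfaces, Calderon and Farre \cite{CF24} relate these results to their counterparts for quadratic differentials, through a continuity theory for the conjugacy between the earthquake and horocycle flows.

In this paper we prove the theorems of \cite{AH19} using the dual picture instead.

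\head{Main results.} Fix a connected, oriented surface of genus $g$ with $n$ punctures such that $D := 6g-6+2n > 0$. Let $\T$ be its Teichm\"uller space, $\Mod$ its mapping class group, $\M := \T/\Mod$ its moduli space, and $\ML$ its space of compactly supported measured laminations, including $0$. Write $\WP$ and $\Thu$ for the Weil-Petersson and Thurston measures, $\ell_\lambda(X)$ for hyperbolic length, and $\rho(\psi)$ for the integral of a function $\psi$ against a measure $\rho$. Weak-$\star$ convergence is tested on continuous, compactly supported functions.

Let $P^1\T := \{(X,\lambda) \in \T \times \ML \mid \ell_\lambda(X) = 1\}$ and $P^1\M := P^1\T/\Mod$. The \textit{Mirzakhani measure} on $P^1\T$ is given by
\begin{equation}\label{eq:mir}
\Mir(\psi) := \int_{\T} \int_{\{0<\ell_\lambda(X) \leq 1\}} \psi\big(X,\lambda/\ell_\lambda(X)\big) \, d\Thu(\lambda) \, d\WP(X).
\end{equation}
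Denote by $\hWP$ and $\hMir$ the local pushforwards of $\WP$ and $\Mir$ to $\M$ and $P^1\M$; see \S2. The measure $\hMir$ projects to $B \cdot \hWP$, where $B(X) := \Thu(\{\lambda \mid \ell_\lambda(X) \leq 1\})$. Its total mass $b_{g,n} := \hWP(B)$ is finite; see \cite{Mir08b} or Lemma \ref{lem:bound}.

Fix a tuple $\gamma = (\gamma_1,\dots,\gamma_k)$, $k \geq 1$, of disjoint, pairwise non-isotopic, essential simple closed curves, and let $\Stab(\gamma) \subseteq \Mod$ be the subgroup preserving each $\gamma_i$. Fix also weights $\ba \in (\R_{>0})^k$. The tuple $\gamma$ is a point of
\[
\cZ := \{\bl = (\lambda_1,\dots,\lambda_k) \in \ML^k \mid i(\lambda_j,\lambda_{j'}) = 0 \text{ for all } j,j'\}.
\]
For $\bl \in \cZ$ put $\ba \cdot \bl := \sum_i a_i \lambda_i \in \ML$ and $\vl_{\bl}(X) := (\ell_{\lambda_i}(X))_{i=1}^k$. Let $\Delta_\ba := \{\bt \in (\R_{\geq 0})^k \mid \ba \cdot \bt = 1\}$, with Lebesgue measure $\eta_\ba$ normalized so that
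\begin{equation}\label{eq:polar}
d\bx = r^{k-1} \, dr \, d\eta_\ba(\bt) \quad \text{when } \bx = r\bt.
\end{equation}
For $\lambda \neq 0$ and $L > 0$, let $\eta_\lambda^L$ be the measure on the \textit{horosphere} $\{\ell_\lambda = L\} \subseteq \T$ obtained by contracting the Weil-Petersson volume form with any vector field $F$ such that $d\ell_\lambda(F) = 1$.

Let $f \geq 0$ be a bounded, compactly supported Borel function, on $(\R_{\geq 0})^k$ in the case of horoballs and on $\Delta_\ba$ in the case of horospheres. The corresponding measures on $\T$ are
\[
\mu_\gamma^{f,L} := f(\vl_\gamma/L) \cdot \WP, \qquad \eta_\gamma^{f,L} := f(\vl_\gamma/L) \cdot \eta_{\ba \cdot \gamma}^L.
\]
Let $\nu_\gamma^{f,L}$ and $\zeta_\gamma^{f,L}$ be their respective lifts to $P^1\T$ by the section $X \mapsto (X, \ba \cdot \gamma/\ell_{\ba \cdot \gamma}(X))$. All four measures are $\Stab(\gamma)$-invariant. A hat on any of them indicates its local pushforward to the quotient by $\Stab(\gamma)$, followed by the ordinary pushforward to $\M$ or $P^1\M$. Let $m_\gamma^{f,L}$ be the common total mass of $\widehat{\mu}_\gamma^{f,L}$ and $\widehat{\nu}_\gamma^{f,L}$, and $n_\gamma^{f,L}$ that of $\widehat{\eta}_\gamma^{f,L}$ and $\widehat{\zeta}_\gamma^{f,L}$.

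The next two statements are Theorems 1.1 and 1.3 of \cite{AH19}. There the weights $\ba$ are assumed to be rational, which we do not need.

\begin{theorem}\label{theo:ball}
If $f \colon (\R_{\geq 0})^k \to \R_{\geq 0}$ is bounded, Borel, compactly supported, and not almost everywhere zero, then
\[
\lim_{L \to \infty} \frac{\widehat{\nu}_\gamma^{f,L}}{m_\gamma^{f,L}} = \frac{\hMir}{b_{g,n}} \quad \text{weak-$\star$ on } P^1\M.
\]
\end{theorem}

\begin{theorem}\label{theo:sphere}
If $f \colon \Delta_\ba \to \R_{\geq 0}$ is bounded, Borel, and not almost everywhere zero, then
\[
\lim_{L \to \infty} \frac{\widehat{\zeta}_\gamma^{f,L}}{n_\gamma^{f,L}} = \frac{\hMir}{b_{g,n}} \quad \text{weak-$\star$ on } P^1\M.
\]
\end{theorem}

The projection $P^1\M \to \M$ is proper, so both limits descend to $\M$.

\begin{corollary}
Under the respective hypotheses, $\widehat{\mu}_\gamma^{f,L}/m_\gamma^{f,L}$ and $\widehat{\eta}_\gamma^{f,L}/n_\gamma^{f,L}$ converge weak-$\star$ on $\M$ to $B \cdot \hWP/b_{g,n}$.
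\end{corollary}

\head{Proof of the main results.} We rely on three propositions. The first is a form of Mirzakhani's integration formula.

\begin{proposition}\label{prop:mass}
There is a polynomial $V$ of degree $D-k$ with non-negative coefficients, depending only on $\gamma$, such that for all $f$ and all $L > 0$,
\[
m_\gamma^{f,L} = L^k \int f(\bx) \, V(L\bx) \, d\bx, \qquad n_\gamma^{f,L} = L^{k-1} \int_{\Delta_\ba} f(\bt) \, V(L\bt) \, d\eta_\ba(\bt).
\]
\end{proposition}

Let $W$ be the top degree part of $V$. It is positive on $(\R_{>0})^k$. For $L \geq 1$ the function $L^{k-D} V(L\bx)$ is at most $V(\bx)$, and it tends to $W(\bx)$ as $L \to \infty$. Hence
\begin{equation}\label{eq:mass}
L^{-D} m_\gamma^{f,L} \to \int fW \, d\bx, \qquad L^{1-D} n_\gamma^{f,L} \to \eta_\ba(fW).
\end{equation}

The second proposition describes the limit of the counting measures
\[
\sigma_L := L^{-D} \sum_{\alpha \in \Mod \cdot \gamma} \delta_{\alpha/L}
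\]
on $\cZ$. For $\bt \in (\R_{\geq 0})^k$ and $\lambda \in \ML$, write $\bt\lambda := (t_1\lambda,\dots,t_k\lambda) \in \cZ$.

\begin{proposition}\label{prop:count}
For every $H \in C_c(\cZ)$,
\[
\lim_{L \to \infty} \sigma_L(H) = \frac{1}{D \, b_{g,n}} \int_{\Delta_\ba} \int_{\ML} H(\bt\lambda) \, d\Thu(\lambda) \, W(\bt) \, d\eta_\ba(\bt).
\]
\end{proposition}

The third turns integrals over horospheres into integrals against $\sigma_L$. Given $\psi \in C_c(P^1\T)$, set $\widehat{\psi} := \sum_{\phi \in \Mod} \psi \circ \phi$. Every function in $C_c(P^1\M)$ has this form, and $\hMir(\widehat{\psi}) = \Mir(\psi)$; see \S2.

\begin{proposition}\label{prop:transform}
Let $\psi \in C_c(P^1\T)$ and let $f \geq 0$ be continuous on $\Delta_\ba$. Define their \emph{horospherical transform} $H \colon \cZ \to \R$ by $H(0) := 0$ and
\[
H(\bl) := \int_{\T} \psi(X,\ba \cdot \bl) \, f(\vl_{\bl}(X)) \, d\eta_{\ba \cdot \bl}^1(X).
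\]
Then:
\begin{enumerate}
\item $H$ is continuous and compactly supported.
\item $L^{1-D} \, \widehat{\zeta}_\gamma^{f,L}(\widehat{\psi}) = \sigma_L(H)$ for every $L > 0$.
\item $\int_{\ML} H(\bt\lambda) \, d\Thu(\lambda) = D \, f(\bt) \, \Mir(\psi)$ for every $\bt \in \Delta_\ba$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:sphere}]
Fix $\varphi \in C_c(P^1\M)$ and put $c := \hMir(\varphi)/b_{g,n}$. By (\ref{eq:mass}), it suffices to show that every bounded Borel $f \geq 0$ on $\Delta_\ba$ satisfies
\begin{equation}\label{eq:goal}
\lim_{L \to \infty} L^{1-D} \, \widehat{\zeta}_\gamma^{f,L}(\varphi) = c \cdot \eta_\ba(fW).
\end{equation}
For continuous $f$, write $\varphi = \widehat{\psi}$ and apply Proposition \ref{prop:count} to the function $H$ of Proposition \ref{prop:transform}. This gives (\ref{eq:goal}). In general, Proposition \ref{prop:mass} shows that replacing $f$ by $f'$ changes $L^{1-D} \, \widehat{\zeta}_\gamma^{f,L}(\varphi)$ by at most $\|\varphi\|_\infty \, \eta_\ba(|f-f'| V)$, uniformly in $L \geq 1$. The same bound holds for the right side of (\ref{eq:goal}). We conclude by approximating $f$ in $L^1(\eta_\ba)$ by non-negative continuous functions.
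\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ball}]
Keep $\varphi$ and $c$ as above, and let $f_r(\bt) := f(r\bt)$ for $\bt \in \Delta_\ba$. Since $\WP = L \int_0^\infty \eta_{\ba \cdot \gamma}^{rL} \, dr$,
\[
L^{-D} \, \widehat{\nu}_\gamma^{f,L}(\varphi) = \int_0^\infty L^{1-D} \, \widehat{\zeta}_\gamma^{f_r,rL}(\varphi) \, dr.
\]
By (\ref{eq:goal}), the integrand tends to $c \, r^{D-1} \eta_\ba(f_r W)$ for each $r > 0$. By Proposition \ref{prop:mass}, for $L \geq 1$ its absolute value is at most $\|\varphi\|_\infty \, r^{k-1} \int (fV)(r\bt) \, d\eta_\ba(\bt)$, which is integrable in $r$. As $W$ is homogeneous of degree $D-k$, dominated convergence and (\ref{eq:polar}) give the limit $c \int fW \, d\bx$. Now divide by the first limit in (\ref{eq:mass}).
\end{proof}

\head{Relation to earlier work.} The statement of Proposition \ref{prop:count} is not new. Arana-Herrera \cite{AH20} and Liu \cite{Liu22} deduced counting results of this kind \emph{from} the equidistribution of horoballs and horospheres. Erlandsson and Souto \cite{ES24} proved the convergence of $\sigma_L$, also for non-simple curves, starting from their general curve counting theorem. We use none of these results, but we borrow ideas. The use of unique ergodicity to split a limit measure as a product comes from \cite{ES24}. Comparing with all integral multi-curves, invoking Masur's ergodicity theorem, and fixing constants by integration over $\M$ is the method of Mirzakhani's counting paper \cite{Mir08b}, to which Lemma \ref{lem:bound} is also due. The duality between horocycles and orbits of vectors is classical; see for instance \cite{Led99}.

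Our contribution is to run the implication from counting to horospheres, by means of Proposition \ref{prop:transform}, and to combine the above ideas into a direct proof of the count that this requires. The earthquake flow, its ergodicity and non-divergence, the Thurston metric, and the covering arguments all drop out. The small ball estimate of \cite[Proposition 1.6]{AH19} is replaced by the continuity of $H$, which follows from the implicit function theorem. Escape of mass from $P^1\M$ needs no separate treatment, because the limit (\ref{eq:goal}) is computed exactly.

\head{Organization of the paper.} In \S2 we state the results we quote and derive Proposition \ref{prop:mass}. Proposition \ref{prop:count} is proved in \S3, and Proposition \ref{prop:transform} in \S4.

\section{Background material}

\head{Measured laminations.} See \cite{PH92} for the following facts. The space $\ML$ is homeomorphic to $\R^D$, and its topology is given by intersection numbers with simple closed curves. The intersection pairing is continuous, so $\cZ$ is closed in $\ML^k$. Laminations with zero intersection number can be added, and lengths and intersection numbers are additive. The function $\lambda \mapsto \ell_\lambda(X)$ is continuous and proper for each $X$. It follows that $\bl \mapsto \ba \cdot \bl$ is a continuous, proper map $\cZ \to \ML$ for any positive weights $\ba$.

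\head{The Thurston measure.} Let $\ML(\Z)$ be the set of simple closed multi-curves with integer weights. The Thurston measure is the weak-$\star$ limit
\begin{equation}\label{eq:thu}
\Thu = \lim_{L \to \infty} L^{-D} \sum_{\beta \in \ML(\Z)} \delta_{\beta/L}.
\end{equation}
It is $\Mod$-invariant and satisfies $\Thu(rA) = r^D \Thu(A)$. All the dynamics we need is contained in the next statement. Part (1) is due to Masur \cite{Mas82}, see also Veech \cite{Vee82}, and part (2) to Masur \cite{Mas85}.

\begin{theorem}\label{theo:masur}
\begin{enumerate}
\item Almost every $\lambda \in \ML$ with respect to $\Thu$ is uniquely ergodic: each measured lamination supported in the support of $\lambda$ is a multiple of $\lambda$.
\item The action of $\Mod$ on $(\ML,\Thu)$ is ergodic.
\end{enumerate}
\end{theorem}

\head{Length functions.} The first assertion below is due to Kerckhoff \cite{Ker85}. The second holds because $\ell_\lambda$ grows like $e^s$ along a stretch path for a completion of the support of $\lambda$; see \cite{Thu98}.

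\begin{theorem}\label{theo:length}
Each $\ell_\lambda$ is smooth on $\T$, and both $\ell_\lambda(X)$ and its differential in $X$ are jointly continuous in $(X,\lambda)$. If $\lambda \neq 0$, then $\ell_\lambda$ has no critical points.
\end{theorem}

The measures $\eta_\lambda^r$ are therefore well defined. Taking $\ell_\lambda$ as a local coordinate shows that
\begin{equation}\label{eq:coarea}
\WP = \int_0^\infty \eta_\lambda^r \, dr, \qquad \eta_\lambda^r = r^{-1} \, \eta_{\lambda/r}^1.
\end{equation}

\head{Local pushforwards.} Let $Y$ be $\T$ or $P^1\T$, let $\Gamma \subseteq \Mod$ be a subgroup, and let $\rho$ be a $\Gamma$-invariant measure on $Y$. Its \textit{local pushforward} is the measure on $Y/\Gamma$ that assigns to $\sum_{\phi \in \Gamma} \psi \circ \phi$ the integral $\rho(\psi)$. The other usual convention for the finite kernel of the action rescales this measure by a constant, which cancels in Theorems \ref{theo:ball} and \ref{theo:sphere}. Each $\varphi \in C_c(Y/\Mod)$ equals $\widehat{\psi}$ for $\psi := \chi \varphi/\widehat{\chi}$, where $\chi \in C_c(Y)$ is non-negative and $\widehat{\chi} > 0$ on the support of $\varphi$.

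If $\rho$ is $\Stab(\gamma)$-invariant, splitting the sum that defines $\widehat{\psi}$ into cosets gives the \textit{unfolding identity}
\begin{equation}\label{eq:unfold}
\widehat{\rho}(\widehat{\psi}) = \sum_{\phi \in \Mod/\Stab(\gamma)} (\phi_*\rho)(\psi).
\end{equation}
For $\rho = \mu_\gamma^{f,L}$ it says that $\widehat{\rho}$ has density $\sum_{\alpha \in \Mod \cdot \gamma} f(\vl_\alpha/L)$ with respect to $\hWP$. Thus
\begin{equation}\label{eq:average}
L^{-D} m_\gamma^{f,L} = \int_{\M} \int_{\cZ} f(\vl_{\bl}(X)) \, d\sigma_L(\bl) \, d\hWP(X).
\end{equation}

\head{Weil-Petersson volumes.} By Wolpert's formula \cite{Wol85}, $\WP$ is Lebesgue measure in Fenchel-Nielsen coordinates. Choose such coordinates for a pants decomposition containing $\gamma$, so that $\bx = \vl_\gamma$ gives $k$ of them. Let $\mu_\bx$ be Lebesgue measure in the other coordinates on the slice $\{\vl_\gamma = \bx\}$. Up to a finite cover, the quotient of this slice by $\Stab(\gamma)$ is a bundle of twist tori over the product of the moduli spaces of the components of the complement of $\gamma$. Its volume was computed by Mirzakhani \cite[Theorem 1.1 and \S7]{Mir07a}.

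\begin{theorem}\label{theo:volume}
For every $\bx \in (\R_{>0})^k$, the local pushforward of $\mu_\bx$ to $\T/\Stab(\gamma)$ has mass $V(\bx) = \kappa \, x_1 \cdots x_k \prod_j V_j(\bx)$. Here $\kappa > 0$ depends only on $\gamma$, and the $V_j$ are the Weil-Petersson volumes of those moduli spaces. The function $V$ is a polynomial of degree $D-k$ with non-negative coefficients.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
In these coordinates $\ell_{\ba \cdot \gamma}$ is the linear function $\ba \cdot \bx$. Hence $\WP = \int \mu_\bx \, d\bx$ and $\eta_{\ba \cdot \gamma}^L = L^{k-1} \int \mu_{L\bt} \, d\eta_\ba(\bt)$. Multiply by $f(\vl_\gamma/L)$ and apply Theorem \ref{theo:volume}.
\end{proof}

\head{Pants decompositions.} Let $N := D/2$. By Bers's theorem, every $X \in \T$ has a pants decomposition $c_1,\dots,c_N$ whose lengths are at most a constant $l_0 = l_0(g,n)$. By the collar lemma, such curves have embedded collars of width bounded below in terms of $l_0$. See \cite{Bus92}.

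By Dehn's theorem \cite[\S1.2]{PH92}, a multi-curve $\beta \in \ML(\Z)$, with weights drawn as parallel copies, is determined by the numbers $m_i := i(\beta,c_i)$ together with twisting numbers $w_i \in \Z$. Away from annuli around the $c_i$, it consists of a system of essential arcs depending only on $\mathbf{m} := (m_i)_{i=1}^N$. If $m_i = 0$, then $w_i \geq 0$ is the number of copies of $c_i$ in $\beta$. If $m_i > 0$, lift the annulus around $c_i$ to a strip, and number the ends of the arcs along each side by $\Z$, in the same direction and in a way depending only on $\mathbf{m}$. Then $\beta$ joins end $j$ on the left to end $j+w_i$ on the right.

\section{Equidistribution of multi-curves}

The goal of this section is Proposition \ref{prop:count}. We bound the measures $\sigma_L$, show that their limit points are products, and identify the unknown factor.

\head{An integrable bound.} The following lemma comes from \cite[\S3]{Mir08b}. We include a proof, since it is the only geometric estimate in the paper.

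\begin{lemma}\label{lem:bound}
The function
\[
G(X) := \sup_{L \geq 1} \, L^{-D} \, \#\{\beta \in \ML(\Z) \mid \ell_\beta(X) \leq L\}
\]
is finite everywhere and $\hWP$-integrable on $\M$. In particular $B \leq G$ is integrable.
\end{lemma}

\begin{proof}
We write $C$ for constants depending only on $g$ and $n$. It is enough to prove that $G(X) \leq C/(l_1 \cdots l_N)$ whenever $X$ has a pants decomposition $c_1,\dots,c_N$ with lengths $l_i \leq l_0$. Indeed, $\M$ is covered by finitely many Fenchel-Nielsen regions $\{0 < l_i \leq l_0, \ 0 \leq \tau_i \leq l_i\}$, and $1/(l_1 \cdots l_N)$ has integral $l_0^N$ over each.

Let $\ell_\beta(X) \leq L$ with $L \geq 1$. The collar lemma gives $m_i \leq CL$, so $\mathbf{m}$ takes at most $CL^N$ values. It remains to show that, for fixed $\mathbf{m}$, each $w_i$ takes at most $CL/l_i$ values. If $m_i = 0$, this follows from $0 \leq w_i l_i \leq L$.

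Suppose $m_i > 0$. Identify a geodesic lift $\widetilde{c}$ of $c_i$ isometrically with $\R$, in the direction of the numbering, and let $\pi$ be the nearest point projection of the hyperbolic plane onto $\widetilde{c}$. Any other lift of a pants curve shares no ideal endpoint with $\widetilde{c}$ and does not cross its own translate by $l_i$ along $\widetilde{c}$. Its image under $\pi$ is therefore an interval of length at most $l_i$.

The lifted arc with end $j$ on the left of $\widetilde{c}$ leads to such a lift; let $p_j \in \R$ be the midpoint of its projection. Define $q_j$ in the same way on the right. These sequences depend only on $X$ and $\mathbf{m}$, and $q_{j+m_i} = q_j + l_i$. Hence
\[
\sum_{j=1}^{m_i} (q_{j+w_i} - p_j) = w_i l_i + z_i, \qquad \text{where } z_i := \sum_{j=1}^{m_i} (q_j - p_j)
\]
does not depend on $w_i$. The geodesic lift of $\beta$ corresponding to the left end $j$ crosses, consecutively, the lift defining $p_j$, then $\widetilde{c}$, then the lift defining $q_{j+w_i}$. Let $s_j$ be its length between the first and third crossings. Since $\pi$ is $1$-Lipschitz, $|q_{j+w_i} - p_j| \leq s_j + l_i$. Each segment of $\beta$ between consecutive crossings with pants curves contributes at most twice to $s_1 + \cdots + s_{m_i}$. Thus
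\[
|w_i l_i + z_i| \leq 2L + m_i l_i,
\]
which leaves at most $4L/l_i + 2m_i + 1 \leq CL/l_i$ values for $w_i$.
\end{proof}

Let $\Sigma \colon \cZ \to \ML$ be the proper map $\bl \mapsto \lambda_1 + \cdots + \lambda_k$. It sends $\Mod \cdot \gamma$ into $\ML(\Z)$ and is at most $k!$-to-one on this orbit. Consequently, for all $X \in \T$ and $R, L \geq 1$,
\begin{equation}\label{eq:dom}
\sigma_L(\{\bl \mid \ell_{\Sigma\bl}(X) \leq R\}) \leq k! \, R^D \, G(X).
\end{equation}
In particular, every sequence $L \to \infty$ has a subsequence along which $\sigma_L$ converges weak-$\star$ to a locally finite measure.

\head{Limit points are products.}

\begin{lemma}\label{lem:product}
For each such limit $\sigma$ there is a finite measure $\omega$ on $\Delta_\ba$ such that
\begin{equation}\label{eq:product}
\sigma(H) = \int_{\Delta_\ba} \int_{\ML} H(\bt\lambda) \, d\Thu(\lambda) \, d\omega(\bt) \quad \text{for all } H \in C_c(\cZ).
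\end{equation}
\end{lemma}

\begin{proof}
The measure $\sigma$ is $\Mod$-invariant, since each $\sigma_L$ is. As $\Sigma$ is proper and at most $k!$-to-one on the orbit, (\ref{eq:thu}) gives $\Sigma_*\sigma \leq k! \, \Thu$. By Theorem \ref{theo:masur}(1), the lamination $\lambda = \Sigma\bl$ is then non-zero and uniquely ergodic for $\sigma$-almost every $\bl$. For such $\bl$ each $\lambda_i$ is a multiple of $\lambda$. That is, $\bl = \bt\lambda$ with $\bt$ in the standard simplex $\Delta := \{\bt \in (\R_{\geq 0})^k \mid \sum_i t_i = 1\}$.

The map $(\bt,\lambda) \mapsto \bt\lambda$ embeds $\Delta \times (\ML \setminus \{0\})$ in $\cZ$, so we may view $\sigma$ as a measure on this product. The group $\Mod$ acts on the second factor only. For every Borel set $A \subseteq \Delta$, the measure $\sigma(A \times \cdot\,)$ is thus $\Mod$-invariant and at most $k! \, \Thu$. By Theorem \ref{theo:masur}(2), it equals $\omega_0(A) \, \Thu$ for a constant $\omega_0(A) \leq k!$. Evaluating on a set of finite, positive Thurston measure shows that $\omega_0$ is a measure. Hence $\sigma = \omega_0 \otimes \Thu$.

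This is (\ref{eq:product}) with $\Delta$ in place of $\Delta_\ba$. The inner integral is homogeneous of degree $-D$ in $\bt$, so we may take $\omega$ to be the image of $(\ba \cdot \bt)^{-D} \omega_0$ under $\bt \mapsto \bt/(\ba \cdot \bt)$.
\end{proof}

\head{Identifying the limit.}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $\sigma_L \to \sigma$ along a subsequence, and let $\omega$ be as in Lemma \ref{lem:product}. It suffices to prove that $D \, b_{g,n} \, \omega = W \eta_\ba$.

Let $f \geq 0$ be continuous and compactly supported on $(\R_{\geq 0})^k$. For each $X$, the function $\bl \mapsto f(\vl_{\bl}(X))$ lies in $C_c(\cZ)$. Since $\Thu(\{\lambda \mid \ell_\lambda(X) \leq r\}) = B(X) \, r^D$, the inner integral in (\ref{eq:average}) converges along the subsequence to
\[
\int_{\Delta_\ba} \int_{\ML} f(\ell_\lambda(X) \, \bt) \, d\Thu(\lambda) \, d\omega(\bt) = D \, B(X) \int_{\Delta_\ba} \int_0^\infty f(r\bt) \, r^{D-1} \, dr \, d\omega(\bt).
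\]
By (\ref{eq:dom}), that inner integral is at most a constant multiple of $G(X)$ for $L \geq 1$. Lemma \ref{lem:bound} therefore lets us pass to the limit in (\ref{eq:average}) by dominated convergence. Using (\ref{eq:mass}) and (\ref{eq:polar}) for the left side, we get
\[
\int_{\Delta_\ba} \int_0^\infty f(r\bt) \, r^{D-1} \, dr \, W(\bt) \, d\eta_\ba(\bt) = D \, b_{g,n} \int_{\Delta_\ba} \int_0^\infty f(r\bt) \, r^{D-1} \, dr \, d\omega(\bt).
\]
Take $f(r\bt) = f_1(r) f_2(\bt)$, with $f_1 \in C_c(\R_{>0})$ a fixed bump function and $f_2 \geq 0$ an arbitrary continuous function on $\Delta_\ba$. This gives $W\eta_\ba = D \, b_{g,n} \, \omega$.
\end{proof}

\section{The horospherical transform}

It remains to prove Proposition \ref{prop:transform}. Fix $\psi$, $f$, and $H$ as in its statement.

\head{Continuity.}

\begin{proof}[Proof of Proposition \ref{prop:transform}(1)]
Let $E := \{(X,\bl) \in \T \times \cZ \mid \ell_{\ba \cdot \bl}(X) = 1\}$. The integrand $u(X,\bl) := \psi(X,\ba \cdot \bl) f(\vl_{\bl}(X))$ is continuous on $E$. It has compact support because $\bl \mapsto \ba \cdot \bl$ is proper. We show that $\bl \mapsto \int u(X,\bl) \, d\eta_{\ba \cdot \bl}^1(X)$ lies in $C_c(\cZ)$ for every $u \in C_c(E)$. By a partition of unity, we may assume that $u$ is supported in a small neighborhood of a point $(X_0,\bl_0) \in E$.

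By Theorem \ref{theo:length}, we can order Fenchel-Nielsen coordinates $(y_1,y') \in \R \times \R^{D-1}$ so that $\partial_1 \ell_{\ba \cdot \bl_0}(X_0) \neq 0$. By the same theorem, $\ell_{\ba \cdot \bl}$ and $\partial_1 \ell_{\ba \cdot \bl}$ are jointly continuous in $(y_1,y',\bl)$. The implicit function theorem then describes $E$ near $(X_0,\bl_0)$ as the graph of a continuous function $y_1 = \theta(y',\bl)$ over an open set $U \times O \subseteq \R^{D-1} \times \cZ$. Contracting the volume form with $\partial_1/\partial_1 \ell_{\ba \cdot \bl}$, we find that the integral vanishes for $\bl \notin O$, and for $\bl \in O$ equals
\[
\int_U \frac{u\big((\theta(y',\bl),y'),\bl\big)}{\big|\partial_1 \ell_{\ba \cdot \bl}(\theta(y',\bl),y')\big|} \, dy'.
\]
The integrand belongs to $C_c(U \times O)$, so the integral is a continuous, compactly supported function of $\bl$.
\end{proof}

\head{Unfolding.}

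\begin{proof}[Proof of Proposition \ref{prop:transform}(2)]
For $\alpha = \phi \cdot \gamma$ we have $\phi_* \zeta_\gamma^{f,L} = \zeta_\alpha^{f,L}$. By the second identity in (\ref{eq:coarea}),
\[
\zeta_\alpha^{f,L}(\psi) = \int_{\T} \psi(X,\ba \cdot \alpha/L) \, f(\vl_{\alpha/L}(X)) \, d\eta_{\ba \cdot \alpha}^L(X) = L^{-1} H(\alpha/L).
\]
Summing over $\alpha \in \Mod \cdot \gamma$ and using (\ref{eq:unfold}) gives $\widehat{\zeta}_\gamma^{f,L}(\widehat{\psi}) = L^{D-1} \sigma_L(H)$.
\end{proof}

\head{The mean value.}

\begin{proof}[Proof of Proposition \ref{prop:transform}(3)]
For $\lambda \neq 0$ let $h(\lambda) := \int \psi(X,\lambda) \, d\eta_\lambda^1(X)$. If $\bt \in \Delta_\ba$, then $\ba \cdot (\bt\lambda) = \lambda$, and $\vl_{\bt\lambda} = \bt$ on the horosphere $\{\ell_\lambda = 1\}$. Hence $H(\bt\lambda) = f(\bt) \, h(\lambda)$. Exchanging the integrals in (\ref{eq:mir}) and applying (\ref{eq:coarea}), we obtain
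\begin{align*}
\Mir(\psi) &= \int_{\ML} \int_0^1 \int_{\T} \psi(X,\lambda/r) \, d\eta_\lambda^r(X) \, dr \, d\Thu(\lambda) \\
&= \int_0^1 r^{-1} \int_{\ML} h(\lambda/r) \, d\Thu(\lambda) \, dr = \int_0^1 r^{D-1} \, dr \cdot \Thu(h) = \frac{\Thu(h)}{D}.
\end{align*}
Therefore $\int H(\bt\lambda) \, d\Thu(\lambda) = f(\bt) \, \Thu(h) = D \, f(\bt) \, \Mir(\psi)$.
\end{proof}

\end{document}
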